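\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\m{{\operatorname{m}}}
\newcommand\dv{\operatorname{div}}
\newcommand\Q{\mathbb Q}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}

\begin{document}

\title{One hypergeometric series for the $L$-values of all elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every elliptic curve $E$ over $\Q$, the number $L(E,2)/\pi^2$ is a rational linear combination of values of one fixed triple hypergeometric series. The arguments are algebraic and can be taken arbitrarily small. The series is a Mahler measure, and it specializes to the two ${}_4F_3$ series that occur in Boyd's conjectures. We obtain expressions of the same kind for the lattice sums $F(3,7)$, $F(6,7)$ and $F(3/2,7)$ of Rogers and Zudilin.
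\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

For a nonzero Laurent polynomial $P(x,y)$, the Mahler measure $\m(P)$ is the mean value of $\log|P|$ on the torus $|x|=|y|=1$. Two much studied examples are
\[
m(\alpha):=\m\biggl(\alpha+x+\frac1x+y+\frac1y\biggr),
\qquad
n(\alpha):=\m(x^3+y^3+1-\alpha xy).
\]
Following a prediction of Deninger~\cite{De}, Boyd~\cite{Bo} found numerically that for integers $\alpha$, with a few exceptions, these numbers are rational multiples of $L(E,2)/\pi^2$, where $E$ is the elliptic curve on which the polynomial vanishes. Rodriguez Villegas~\cite{RV} expanded both measures in ${}_4F_3$ series. Each of Boyd's conjectures is therefore a hypergeometric evaluation of an $L$-value. For instance, the theorem of Rogers and Zudilin~\cite{RZ} for conductor~$24$ says that
\[
\frac{24}{\pi^2}L(E_{24},2)=m(8)
=\log8-\frac1{32}\,{}_4F_3\biggl(\begin{matrix} \frac32, \, \frac32, \, 1, \, 1 \\
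2, \, 2, \, 2 \end{matrix}\biggm| \frac14 \biggr).
\]

Their method has produced further evaluations \cite{Zu,Br1,LSZ}, but in the absence of complex multiplication the curves have been treated one at a time. The table in~\cite{ABLR} records proofs of the formula for $m(\alpha)$ at seven positive integers~$\alpha$. Moreover, the curves in the two families carry rational torsion points of order $4$ and~$3$, so even the conjectures say nothing about a typical elliptic curve.

The aim of this paper is to give a hypergeometric evaluation that covers all elliptic curves over~$\Q$. Put
\begin{equation}\label{Phi}
\Phi(u,v,w):=\sum_{\substack{i,j,l\ge0\\ i+j+l>0}}
\frac{(2i+2j+3l-1)!}{i!\,j!\,l!\,(i+l)!\,(j+l)!}\,u^iv^jw^l .
\end{equation}
This series belongs to the polynomial
\begin{equation}\label{pentagon}
P_{u,v,w}(x,y):=1-x-y-\frac ux-\frac vy-\frac w{xy},
\end{equation}
and it contains the series for both $m(\alpha)$ and $n(\alpha)$:
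\begin{align*}
\Phi(z,z,0)&=2z\,{}_4F_3\biggl(\begin{matrix} \frac32, \, \frac32, \, 1, \, 1 \\
2, \, 2, \, 2 \end{matrix}\biggm| 16z \biggr),
\\
\Phi(0,0,z)&=2z\,{}_4F_3\biggl(\begin{matrix} \frac43, \, \frac53, \, 1, \, 1 \\
2, \, 2, \, 2 \end{matrix}\biggm| 27z \biggr).
\end{align*}
We prove in Theorem~\ref{th-L} that for \emph{every} elliptic curve $E$ over $\Q$ and every sufficiently small $\eps>0$, there is a finite formula
\begin{equation}\label{main}
\frac{L(E,2)}{\pi^2}=\sum_{k}c_k\,\Phi(u_k,v_k,w_k),
\end{equation}
in which the $c_k$ are rational and $u_k,v_k,w_k$ are algebraic numbers of modulus less than~$\eps$.

The $L$-value enters through Beilinson's theorem~\cite{Be}, which expresses it by regulator integrals
\begin{equation}\label{reg}
r_\gamma(f,g):=\frac1{2\pi}\int_\gamma\bigl(\log|f|\,\d\arg g-\log|g|\,\d\arg f\bigr).
\end{equation}
Here $f$ and $g$ are rational functions on $E$, and $\gamma$ is a closed path avoiding their zeros and poles. The functions come from a modular parametrization, and their degrees are not bounded in advance. What we show (Theorem~\ref{th-span}) is that the integrals~\eqref{reg}, taken on all elliptic curves over~$\Qb$, span exactly the same $\Q$-vector space as the values of $\Re\Phi$ at small algebraic points.

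The proof runs as follows. Modulo the values of $\Re\Phi$, the integrals along $\gamma$ are governed by a single odd function $D$ on the group $E(\Qb)$. Each chord of a Weierstrass cubic gives a model of $E$ of the form~\eqref{pentagon}. When the parameters of that model are small, the chord through $A$ and $B$ yields the functional equation
\begin{equation}\label{FE}
\begin{split}
&D(A+2B)+D(2A+B)\\
&\qquad=D(2A+2B)-2D(A+B)+3D(A)+3D(B).
\end{split}
\end{equation}
An isogeny brings $E$ close to a nodal cubic, and then every chord whose three points lie near the node has small parameters. There are enough such chords to force all fourth differences of $D$ to vanish. Since every regulator integral is a sum of fourth differences, the result follows.

The closest earlier theorem is due to Goncharov and Levin~\cite{GL}. Building on work of Bloch~\cite{Bl} and Beilinson, they expressed $L(E,2)$ through values of the elliptic dilogarithm at algebraic points of~$E$. That function is a series in the transcendental Tate parameters of the curve and the point. We use the same convolution of divisors as they do, and our Proposition~\ref{prop-D} also follows from their description of $K_2$. The passage from a Mahler measure to a regulator and to a power series is that of \cite{De,RV}; see~\cite{DK} for general toric families, and~\cite{LSZ} for the family with $w=0$. The differencing argument applied to~\eqref{FE} is classical and goes back to Fr\'echet and Wilson~\cite{Wi}. As far as we know, the use of~\eqref{FE} and the resulting universality of $\Phi$ are new.

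We draw two further consequences. Rogers and Zudilin reduced the lattice sums $F(3,7)$, $F(6,7)$ and $F(3/2,7)$ to elementary integrals, and left open the problem of expressing them by hypergeometric functions \cite[Section~5]{RZ}. Theorem~\ref{th-lattice} gives a formula of the shape~\eqref{main} for each of them. We also write a nonzero multiple of $L'(E,0)$ as $\m(P)-\m(Q)$, where $P$ and $Q$ are integer polynomials whose factors over $\Qb$ have degree at most~$3$. This is an elliptic counterpart of the weak Chinburg conjecture, proved by Guo and Tao~\cite{GT}.

These results have definite limits. We do not prove Boyd's conjectures, nor any new case of them: they ask for one prescribed term where~\eqref{main} has many. Our evaluations of the lattice sums use a series in three variables, not a series ${}_pF_q$ in one.

Throughout the paper, $\Qb$ is the field of algebraic numbers in $\CC$, and $\eps$ is a fixed number with $0<\eps\le1/100$. We use three $\Q$-subspaces of $\R$. The space $\Lambda$ consists of the numbers $\log|\alpha|$ with $\alpha\in\Qb^\times$. The space $\cH_\eps$ is spanned by the numbers $\Re\Phi(u,v,w)$ with $u,v,w$ algebraic of modulus less than~$\eps$. The space $\cR$ is spanned by all integrals~\eqref{reg} with $E$ an elliptic curve over $\Qb$ and $f,g\in\Qb(E)^\times$.

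\section{The triple series}
\label{s-series}

We begin by writing $\Re\Phi$ as a regulator integral. The equation $P_{u,v,w}=0$ is quadratic in $y$, and we factor it as
\begin{equation}\label{quadratic}
-yP_{u,v,w}=y^2-\biggl(1-x-\frac ux\biggr)y+\biggl(v+\frac wx\biggr)
=\bigl(y-y_0(x)\bigr)\bigl(y-y_1(x)\bigr).
\end{equation}
Completing the square, with $Z:=2xy-x+x^2+u$, turns it into
\begin{equation}\label{quartic}
Z^2=(x-x^2-u)^2-4x(vx+w).
\end{equation}

\begin{lemma}\label{lem-mahler}
Let $|u|,|v|,|w|\le1/100$. Then the series~\eqref{Phi} converges absolutely. For $|x|=1/4$ the roots in~\eqref{quadratic} can be labelled so that $|y_0(x)|<1/4<|y_1(x)|$. Let $\Gamma$ be the closed path $(x,y_1(x))$, where $x$ runs once counterclockwise around $|x|=1/4$. Then
\begin{equation}\label{reg-Phi}
r_\Gamma(x,y)=\Re\Phi(u,v,w),
\end{equation}
and
\begin{equation}\label{period}
\int_\Gamma\frac{\d x}{Z}\longrightarrow2\pi i
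\qquad\text{as $(u,v,w)\to(0,0,0)$}.
\end{equation}
\end{lemma}

\begin{proof}
Write $P_{u,v,w}=1-S$. On the torus $|x|=|y|=1/4$, the moduli of the five terms of $S$ add up to less than $3/4$. Hence the expansion $-\log(1-S)=\sum_{k\ge1}S^k/k$ converges absolutely after multiplying out. A constant term of $S^k$ arises from $i$ factors $u/x$, $j$ factors $v/y$, $l$ factors $w/(xy)$, $i+l$ factors $x$ and $j+l$ factors $y$, where $k=2i+2j+3l$. This proves the convergence of~\eqref{Phi}, and shows that
\begin{equation}\label{mean}
\text{the mean value of }\log|P_{u,v,w}|\text{ on the torus is }-\Re\Phi(u,v,w).
\end{equation}
The same holds on any torus $|x|=\rho_1$, $|y|=\rho_2$ on which the five moduli add up to less than~$1$.

By Rouch\'e's theorem, for $|x|=1/4$ the polynomial $y-yS$ has one root inside the circle $|y|=1/4$ and one outside. By Jensen's formula, the mean value in~\eqref{mean} equals the mean of $\log|y_1(x)|$ over $|x|=1/4$. The root $y_1=1-x-u/x-y_0$ has positive real part, so it does not wind around~$0$. The first term in~\eqref{reg} therefore integrates to zero along $\Gamma$, and the second gives~\eqref{reg-Phi}.

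Finally, on $\Gamma$ we have $Z=x(y_1-y_0)$, which tends uniformly to $x(1-x)$ as the parameters tend to zero. This gives~\eqref{period}.
\end{proof}

The form in~\eqref{reg} is closed on any curve, away from the zeros and poles of $f$ and~$g$. If $\gamma$ is a small loop around a point $P$, then
\begin{equation}\label{residue}
r_\gamma(f,g)=\log\bigl|\bigl(f^{\operatorname{ord}_Pg}/g^{\operatorname{ord}_Pf}\bigr)(P)\bigr|.
\end{equation}
This number lies in $\Lambda$ when the curve and the functions are defined over~$\Qb$.

\begin{lemma}\label{lem-easy}
We have $\Lambda\subset\cH_\eps\subset\cR$.
\end{lemma}

\begin{proof}
The expansion
\[
\Phi(u,0,0)=\sum_{i=1}^\infty\binom{2i}{i}\frac{u^i}{2i}=-\log\frac{1+\sqrt{1-4u}}2
\]
shows that $\Phi(a-a^2,0,0)=-\log a$ for real $a$ close to~$1$. Given $\alpha\in\Qb^\times$, take $a=|\alpha|^{1/k}$ with $k$ large. This proves the first inclusion.

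Taking $f$ constant in~\eqref{residue}, we see that $\Lambda\subset\cR$. Now let $u,v,w$ be algebraic of modulus less than $\eps$. Since $Z\ne0$ on $\Gamma$, this path lies in the smooth locus of one component of the curve~\eqref{quartic}. That component is defined over $\Qb$ and has geometric genus at most~$1$. If the genus is~$1$, the number~\eqref{reg-Phi} lies in $\cR$ by definition. If the genus is~$0$, it is a sum of residues~\eqref{residue}, and so it lies in~$\Lambda$.
\end{proof}

\section{Arbitrary conductor}
\label{s-main}

In this section we prove the inclusion $\cR\subset\cH_\eps$ and deduce~\eqref{main}. Let $E$ be an elliptic curve over $\Qb$ with origin $O$. Put $G:=E(\Qb)$, and let $V$ be the $\Q$-vector space $\R/\cH_\eps$.

We regard divisors as elements of the group ring $\Q[G]$, in which $[P][Q]=[P+Q]$. A bar denotes the involution $[P]\mapsto[-P]$, and $I$ denotes the augmentation ideal. By Abel's theorem, $I^2$ is the group of principal divisors tensored with~$\Q$. A function on $G$ with values in $V$ is always extended linearly to $\Q[G]$.

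\subsection{The elliptic reduction}

The first step replaces the regulator, which depends on two rational functions, by a function of one point.

\begin{proposition}\label{prop-D}
For each class in $H_1(E(\CC),\Z)$ there is an odd function $D\colon G\to V$ such that
\begin{equation}\label{convolution}
r_\gamma(f,g)\equiv D\bigl(\dv f\cdot\overline{\dv g}\bigr)\pmod{\cH_\eps}
\end{equation}
for all $f,g\in\Qb(E)^\times$ and all paths $\gamma$ in that class which avoid their zeros and poles.
\end{proposition}

\begin{proof}
By~\eqref{residue}, changing $\gamma$ within its class changes $r_\gamma(f,g)$ by an element of~$\Lambda$. Multiplying $f$ or $g$ by $\alpha\in\Qb^\times$ changes it by an integer multiple of $\log|\alpha|$. Since $\Lambda\subset\cH_\eps$, there is a well-defined $\Q$-bilinear map $b\colon I^2\times I^2\to V$ with
\[
b\bigl(\dv f,\overline{\dv g}\bigr)=r_\gamma(f,g)\bmod\cH_\eps .
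\]
Translations act trivially on $H_1(E(\CC),\Z)$, and the map $P\mapsto-P$ acts by~$-1$. Therefore
\begin{equation}\label{b-rules}
b(s\varphi,\psi)=b(\varphi,s\psi),
\qquad
b(\bar\varphi,\bar\psi)=-b(\varphi,\psi)
\end{equation}
for $s\in\Q[G]$ and $\varphi,\psi\in I^2$. We claim that $b$ factors through the multiplication map to~$I^4$.

For $p_1,\dots,p_4\in I$, consider
\[
\kappa(p_1,p_2,p_3,p_4):=b(p_1p_2,p_3p_4)-b(p_1p_3,p_2p_4).
\]
If $p_1\in I^2$, both terms equal $b(p_1,p_2p_3p_4)$, and $\kappa$ vanishes. By~\eqref{b-rules}, a factor from $\Q[G]$ can be moved from any argument of $\kappa$ to the first. Hence $\kappa$ vanishes as soon as any of its arguments lies in $I^2$, and it is a $4$-linear map on $I/I^2$. The involution acts on $I/I^2$ by $-1$, so applying it to all four arguments leaves $\kappa$ unchanged. By~\eqref{b-rules}, it also changes the sign of $\kappa$. Thus $\kappa=0$.

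It follows that $b(p_1p_2,p_3p_4)$ is symmetric in $p_1,\dots,p_4$. It therefore defines a $\Q$-linear map on the symmetric power $\operatorname{Sym}^4I$, taken over $\Q[G]$. The natural surjection $\operatorname{Sym}^4I\to I^4$ is an isomorphism. To see this, we may replace $G$ by a finitely generated subgroup and localize at a maximal ideal. At a maximal ideal other than $I$, the ideal $I$ becomes the unit ideal. At $I$ itself the local ring is regular, and for an ideal generated by a regular sequence the symmetric powers coincide with the ordinary powers~\cite{Mi}.

We obtain a linear map $D_0\colon I^4\to V$ with $D_0(\varphi\psi)=b(\varphi,\psi)$, and it satisfies $D_0(\bar s)=-D_0(s)$. Extend $D_0$ linearly to $\Q[G]$ in any way, and put $D(s):=\frac12\bigl(D_0(s)-D_0(\bar s)\bigr)$.
\end{proof}

\subsection{The hypergeometric reduction}

Next we attach a polynomial~\eqref{pentagon} to a chord. Choose a complex Weierstrass model
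\begin{equation}\label{weier}
Y^2=X^3+a_2X^2+a_4X+a_6
\end{equation}
of $E$, and put $\omega:=\d X/(2Y)$. Let $A,B,C\in G$ be different from $O$, with $A+B+C=O$. They are the intersection points, counted with multiplicity, of the cubic with a line $Y=\lambda X+\nu$. Thus
\begin{equation}\label{chord}
X^3+a_2X^2+a_4X+a_6-(\lambda X+\nu)^2=(X-X_A)(X-X_B)(X-X_C).
\end{equation}
Assume that $\lambda\ne0$, and define
\begin{gather}
x:=\frac{\lambda X+\nu+Y}{2\lambda(X-X_A)},
\qquad
y:=\frac{\lambda X+\nu-Y}{2\lambda(X-X_B)},
\label{xy}\\
u:=\frac{X_B-X_C}{4\lambda^2},
\qquad
v:=\frac{X_A-X_C}{4\lambda^2},
\qquad
w:=\frac{Y_C}{4\lambda^3}.
\label{uvw}
\end{gather}
None of these five quantities is affected by a change of model $(X,Y)\mapsto(c^2X+d,c^3Y)$. We may compute them in a model over $\Qb$, so $x,y\in\Qb(E)$ and $u,v,w\in\Qb$.

\begin{lemma}\label{lem-chord}
The functions~\eqref{xy} satisfy $P_{u,v,w}(x,y)=0$, and they identify $E$ with the smooth projective model of the curve~\eqref{quartic}. We have
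\begin{equation}\label{omega}
\frac{\d x}{Z}=-2\lambda\,\omega .
\end{equation}
Moreover, every odd function $D\colon G\to V$ satisfies
\begin{equation}\label{six}
\begin{split}
D\bigl(\dv x\cdot\overline{\dv y}\bigr)
&=D(2A+2B)-2D(A+B)+3D(A)+3D(B)\\
&\qquad-D(A+2B)-D(2A+B).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{chord}, we have $4\lambda^2xy=X_C-X$. Hence
\begin{gather*}
X-X_C=-4\lambda^2xy,\\
X-X_A=-4\lambda^2(xy+v),\qquad X-X_B=-4\lambda^2(xy+u).
\end{gather*}
Adding the numerators in~\eqref{xy} gives
\[
x(X-X_A)+y(X-X_B)=\frac{\lambda X+\nu}{\lambda}=X-X_C+\frac{Y_C}\lambda .
\]
After division by $-4\lambda^2$, this reads $x(xy+v)+y(xy+u)=xy-w$, which is the equation $P_{u,v,w}(x,y)=0$.

These formulas express $X$, and then $Y$, rationally in $x$ and $y$. So $x$ and $Z$ generate the function field of $E$. Because this field has genus~$1$, the quartic in~\eqref{quartic} is squarefree, and $\d x/Z$ is a constant multiple of~$\omega$. Let $t$ be the local parameter at $O$ with $\omega=\d t$. Then $X\sim t^{-2}$ and $Y\sim-t^{-3}$, so that $x\sim-1/(2\lambda t)$, $y\sim-x$ and $Z\sim-x^2$. Thus $\d x/Z\sim\d(1/x)\sim-2\lambda\,\d t$, which proves~\eqref{omega}.

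From~\eqref{xy} and $C=-A-B$ we read off
\begin{align*}
\dv x&=[-B]+[A+B]-[A]-[O],\\
\overline{\dv y}&=[-A]+[A+B]-[B]-[O].
\end{align*}
Their product is
\begin{align*}
&[2A+2B]-[A+B]+[-A-B]+2[A]-[-A]+2[B]-[-B]\\
&\qquad-[A+2B]-[2A+B]-[O].
\end{align*}
Since $D$ is odd, this gives~\eqref{six}.
\end{proof}

We now look for chords with small parameters. Suppose that $E(\CC)=\CC^\times/q^\Z$ with $0<|q|<1$. A point $P$ represented by $z\in\CC^\times$ has a well-defined position
\[
\theta(P):=\frac{\log|z|}{\log|q|}\in\R/\Z,
\]
which is additive in $P$. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer, and put $\|P\|:=\|\theta(P)\|$. Let $\gamma_0\in H_1(E(\CC),\Z)$ be the class of the circle $|z|=1$.

\begin{proposition}\label{prop-FE}
There is a number $q_0>0$, depending only on $\eps$, with the following property. Suppose that $|q|<q_0$, and let $D$ be attached to $\gamma_0$ by Proposition~\textup{\ref{prop-D}}. Then the functional equation~\eqref{FE} holds for all $A,B\in G$ such that
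\begin{equation}\label{neck}
\|A\|\ge\frac1{10},\qquad\|B\|\ge\frac1{10},\qquad\|A+B\|\ge\frac1{10}.
\end{equation}
\end{proposition}

\begin{proof}
We use Tate's model \cite[Chapter~V]{Si} with the square completed. It has the form~\eqref{weier} with $a_2=1/4$ and $\omega=\d z/z$, and its coordinates are
\begin{align*}
X&=\sum_{k\in\Z}\frac{q^kz}{(1-q^kz)^2}-2\sum_{k=1}^\infty\frac{q^k}{(1-q^k)^2},
\\
Y&=\frac12\sum_{k\in\Z}\frac{q^kz(1+q^kz)}{(1-q^kz)^3}.
\end{align*}
By~\eqref{neck}, each of the points $A$, $B$ and $C=-A-B$ has a representative with $|q|^{9/10}\le|z|\le|q|^{1/10}$. In particular they differ from $O$, and both of their coordinates are $O(|q|^{1/10})$ as $q\to0$. The implied constants, here and below, are absolute.

Comparing the coefficients of $X^2$ in~\eqref{chord}, we find that
\[
\lambda^2=\tfrac14+X_A+X_B+X_C=\tfrac14+O(|q|^{1/10}).
\]
So $\lambda\ne0$ for small $q$, and the algebraic numbers~\eqref{uvw} are $O(|q|^{1/10})$. If $q_0$ is small enough, they have modulus less than~$\eps$. By Lemmas~\ref{lem-mahler} and~\ref{lem-chord}, the path $\Gamma$ is then a closed path on $E(\CC)$, and
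\[
r_\Gamma(x,y)=\Re\Phi(u,v,w)\in\cH_\eps .
\]

It remains to find the homology class of $\Gamma$. Since $2\lambda$ is close to $\pm1$, formulas~\eqref{period} and~\eqref{omega} show that $\int_\Gamma\omega$ is within distance~$1$ of $\pm2\pi i$ when $q_0$ is small enough. The period lattice of $\omega$ is $2\pi i\,\Z+(\log q)\Z$. If also $q_0<1/e$, the only periods so close to $\pm2\pi i$ are $\pm2\pi i$ themselves. A homology class is determined by its period, so $\Gamma$ has class $\pm\gamma_0$.

By~\eqref{convolution}, the left-hand side of~\eqref{six} is therefore zero in $V$. This is~\eqref{FE}.
\end{proof}

\subsection{Fourth differences}

The terms of~\eqref{FE} depend on five linear forms in $A$ and $B$. We remove four of these by differencing, while staying inside the region~\eqref{neck}.

\begin{lemma}\label{lem-diff}
If a function $D\colon G\to V$ satisfies~\eqref{FE} whenever~\eqref{neck} holds, then $D$ vanishes on~$I^4$.
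\end{lemma}

\begin{proof}
Call a point $H\in G$ \emph{short} if $\|H\|\le1/100$. For any $P\in G$ and any integer $k\ge1$, there is a point $H\in G$ with $kH=P$ and $\|H\|=\|P\|/k$. Indeed, it suffices to take a $k$th root of a representative $z$ of $P$ for which $\bigl|\log|z|\bigr|$ is least; the resulting point is algebraic because $P$ is. In particular, every point is a multiple of a short point. Hence the elements $[H]-[O]$ with $H$ short generate the ideal $I$, and $I^4$ is spanned over $\Q$ by the products
\begin{equation}\label{product}
[P]\prod_{i=1}^4\bigl([K_i]-[O]\bigr),
\qquad P\in G,\quad K_1,\dots,K_4\text{ short}.
\end{equation}

Fix such a product. Each of the three conditions
\[
\|\beta\|>\tfrac17,\qquad\|\theta(P)-\beta\|>\tfrac17,\qquad\|\theta(P)-2\beta\|>\tfrac17
\]
fails on a closed set of $\beta\in\R/\Z$ of measure $2/7$. So all three hold for some rational~$\beta$. Let $B_0$ be a torsion point with $\theta(B_0)=\beta$, and put $A_0:=P-2B_0$. Then $\|A_0\|$, $\|B_0\|$ and $\|A_0+B_0\|$ exceed $1/7$.

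Choose short points $H_i$ with $H_1=K_1$, $2H_2=K_2$, $H_3=K_3$ and $3H_4=K_4$. Consider the following elements of $G\times G$:
\begin{gather*}
e_1:=(H_1,O),\qquad e_2:=(O,H_2),\\
e_3:=(-H_3,H_3),\qquad e_4:=(-H_4,2H_4).
\end{gather*}
For $J\subset\{1,2,3,4\}$, put $(A_J,B_J):=(A_0,B_0)+\sum_{i\in J}e_i$. The positions of $A_J$, $B_J$ and $A_J+B_J$ differ from those of $A_0$, $B_0$ and $A_0+B_0$ by at most $4/100$. Since $\frac17-\frac4{100}>\frac1{10}$, all sixteen pairs satisfy~\eqref{neck}.

Multiply equation~\eqref{FE} for the pair $(A_J,B_J)$ by $(-1)^{|J|}$, and sum over~$J$. The terms $D(B_J)$ cancel because $e_1$ does not change $B$. In the same way, $e_2$ does not change $A$, $e_3$ does not change $A+B$, and $e_4$ does not change $2A+B$. Only the terms $D(A_J+2B_J)$ remain, and $e_i$ changes $A+2B$ by~$K_i$. We are left with
\[
\sum_{J}(-1)^{|J|}D\biggl(P+\sum_{i\in J}K_i\biggr)=0,
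\]
which says that $D$ vanishes on~\eqref{product}.
\end{proof}

\subsection{The main theorems}

We can now put the three steps together.

\begin{theorem}\label{th-span}
For every $\eps$ with $0<\eps\le1/100$, we have $\cR=\cH_\eps$.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem-easy}, we must show that each integral $r_\gamma(f,g)$ on an elliptic curve $E$ over $\Qb$ lies in $\cH_\eps$. Modulo $\Lambda$, the integral depends additively on the homology class of~$\gamma$. We may therefore assume that this class is primitive. Then there is a uniformization $E(\CC)=\CC^\times/q^\Z$ in which the class is $\gamma_0$, and we may take $\gamma$ to be a circle $|z|=\rho$.

Choose $k$ with $|q|^k<q_0$. The projection $\CC^\times/q^{k\Z}\to\CC^\times/q^\Z$ is an isogeny onto $E$, so both its source and the map are defined over~$\Qb$. It maps the circle $|z|=\rho$ onto $\gamma$ with degree~$1$. Pulling back $f$ and $g$ thus leaves the integral unchanged, and we may assume that $|q|<q_0$.

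By Proposition~\ref{prop-FE} and Lemma~\ref{lem-diff}, the function $D$ attached to $\gamma_0$ vanishes on $I^4$. As $\dv f\cdot\overline{\dv g}$ lies in $I^4$, formula~\eqref{convolution} gives $r_\gamma(f,g)\in\cH_\eps$.
\end{proof}

\begin{theorem}\label{th-L}
Let $E$ be an elliptic curve over $\Q$, and let $0<\eps\le1/100$. There are finitely many rational numbers $c_k$ and algebraic numbers $u_k,v_k,w_k$ of modulus less than $\eps$ such that
\[
\frac{L(E,2)}{\pi^2}=\sum_kc_k\,\Phi(u_k,v_k,w_k).
\]
\end{theorem}

\begin{proof}
The curve $E$ is modular~\cite{BCDT}. Beilinson's theorem \cite{Be,SS} then provides an element $\sum_ib_i\{f_i,g_i\}$ of $K_2(E)\otimes\Q$ and a closed path $\gamma$ with
\[
\sum_ib_i\,r_\gamma(f_i,g_i)=L'(E,0)=\pm\frac{N}{4\pi^2}L(E,2),
\]
where $N$ is the conductor. So $L(E,2)/\pi^2$ lies in $\cR=\cH_\eps$. To remove the real parts, use $2\Re\Phi(u,v,w)=\Phi(u,v,w)+\Phi(\bar u,\bar v,\bar w)$, where the bar now denotes complex conjugation.
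\end{proof}

By~\eqref{mean}, Theorem~\ref{th-L} can be read as a statement about Mahler measures of polynomials with algebraic coefficients. Taking norms leads to integer coefficients.

\begin{corollary}
For every elliptic curve $E$ over $\Q$ there are an integer $k\ge1$ and polynomials $P,Q\in\Z[x,y]$ such that
\[
kL'(E,0)=\m(P)-\m(Q).
\]
They can be chosen without zeros on the torus $|x|=|y|=1$, and so that all their irreducible factors over $\Qb$ have degree at most~$3$.
\end{corollary}

\begin{proof}
The differences $\m(P)-\m(Q)$ of this kind form a group. It suffices to show that this group contains $2\Re\Phi(u,v,w)$ for algebraic $u,v,w$ of modulus less than $1/100$.

Let $K=\Q(u,v,w,\sqrt{-1})\subset\CC$. By weak approximation, there is an $\alpha\in K$ which is as close to $1/4$ as we like, while $|\sigma\alpha|$ is as large as we like for every embedding $\sigma$ other than the inclusion and its complex conjugate. Put
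\[
U:=1-\alpha x,\qquad W:=P_{u,v,w}(\alpha x,y/4).
\]
At the inclusion and its conjugate, the constant terms dominate on the torus. There $\m(U)=0$, and $\m(W)=-\Re\Phi(u,v,w)$ by~\eqref{mean}. At any other embedding, the term $-\sigma(\alpha)x$ dominates in both polynomials, and all the other terms have lower degree in~$x$. Expanding the logarithm gives $\m(\sigma U)=\m(\sigma W)=\log|\sigma\alpha|$. Hence
\[
\m\biggl(\prod_\sigma\sigma U\biggr)-\m\biggl(\prod_\sigma\sigma(xyW)\biggr)=2\Re\Phi(u,v,w).
\]
Both products lie in $\Q[x,y]$ and have no zeros on the torus, and $xyW$ has degree~$3$. Multiplying the two products by a common denominator finishes the proof.
\end{proof}

\section{Levels 189 and 378}
\label{s-lattice}

The lattice sums of Rogers~\cite{Ro} are
\[
F(b,c):=(b+1)^2(c+1)^2\sum_{n_1,\dots,n_4\in\Z}
\frac{(-1)^{n_1+n_2+n_3+n_4}}{(k_1^2+bk_2^2+ck_3^2+bck_4^2)^2},
\]
where $k_i=6n_i+1$. As in \cite{Ro,RZ}, the sum is identified with the Mellin transform of the corresponding product of four Dedekind eta functions. For the three sums in question, this gives
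\begin{equation}\label{eta}
\begin{aligned}
F(3,7)&=16L(h_1,2), & h_1&:=\eta(3\tau)\eta(9\tau)\eta(21\tau)\eta(63\tau),\\
F(6,7)&=49L(h_2,2), & h_2&:=\eta(3\tau)\eta(18\tau)\eta(21\tau)\eta(126\tau),\\
F(3/2,7)&=25L(h_3,2), & h_3&:=\eta(6\tau)\eta(9\tau)\eta(42\tau)\eta(63\tau).
\end{aligned}
\end{equation}
By the usual criterion for eta products, $h_1$ is a cusp form of weight~$2$ on $\Gamma_0(189)$, and $h_2$, $h_3$ are cusp forms of weight~$2$ on $\Gamma_0(378)$. They are not newforms, so we first extend Theorem~\ref{th-L}.

Let $f$ be a newform of weight~$2$ on $\Gamma_0(M)$, with coefficient field $K_f$ and associated abelian variety $A_f$. We need Beilinson's theorem with coefficients \cite{Be,SS,Br2}. It provides a class $\xi\in H^2_{\mathcal M}(A_f,\Q(2))$ such that, as $\gamma$ runs through $H_1(A_f(\CC),\Q)$, the periods $\frac1{2\pi i}\int_\gamma\operatorname{reg}\xi$ run through the numbers
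\begin{equation}\label{trace}
\sum_{\sigma\colon K_f\to\R}\sigma(a)\,L'(f^\sigma,0),\qquad a\in K_f .
\end{equation}
Passing from $A_f$ to its elliptic factors over $\Qb$ is a device used by Brunault for $\Q$-curves~\cite{Br2}.

\begin{proposition}\label{prop-forms}
Let $h$ be a cusp form of weight~$2$ on $\Gamma_0(N)$ with rational Fourier coefficients. Suppose that for each newform $f$ occurring in $h$, the variety $A_f$ is isogenous over $\Qb$ to a product of elliptic curves. Then $L(h,2)/\pi^2\in\cH_\eps$.
\end{proposition}

\begin{proof}
For such an $f$, the space $H_1(A_f(\CC),\Q)$ is spanned by the images of closed paths under homomorphisms $\varphi\colon E\to A_f$, where $E$ is an elliptic curve over~$\Qb$. The period of $\xi$ along such an image is a period of $\varphi^*\xi$. Writing $\varphi^*\xi$ as a rational combination of symbols in $K_2(\Qb(E))$, we see that this period belongs to $\cR$. Thus all the numbers~\eqref{trace} belong to~$\cR$.

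Since $h$ has rational coefficients, it is a sum of forms $\sum_\sigma\sigma(a)f^\sigma(d\tau)$ with $a\in K_f$ and integers $d\ge1$. If $f$ has level $M$, then $L(f^\sigma,2)=\pm4\pi^2M^{-1}L'(f^\sigma,0)$, with a sign independent of $\sigma$. So the $L$-value at $2$ of each summand is $\pm4\pi^2M^{-1}d^{-2}$ times a number~\eqref{trace}. The claim now follows from Theorem~\ref{th-span}.
\end{proof}

\begin{theorem}\label{th-lattice}
Let $0<\eps\le1/100$. Each of the numbers
\[
\frac{F(3,7)}{\pi^2},\qquad\frac{F(6,7)}{\pi^2},\qquad\frac{F(3/2,7)}{\pi^2}
\]
is a finite rational linear combination of values $\Phi(u,v,w)$, where $u,v,w$ are algebraic numbers of modulus less than~$\eps$.
\end{theorem}

\begin{proof}
We use the tables of newforms of weight~$2$ and trivial character \cite{Cr,LMFDB}. Among the levels dividing $378$, just three Galois orbits have irrational coefficients. One has level $63$ and field $\Q(\sqrt3)$. The other two have level $189$ and fields $\Q(\sqrt3)$ and $\Q(\sqrt7)$. In each orbit, the two forms are twists of one another by the character $\chi_{-3}$.

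Let $f$ be one of these forms, with $K_f=\Q(\sqrt d)$. Because of the inner twist, $\operatorname{End}_{\Qb}(A_f)\otimes\Q$ contains the quaternion algebra $(-3,d)_\Q$; see \cite{Ri,Cr}. This algebra is split, since $3$ and $7$ are the norms of $\sqrt{-3}$ and $2+\sqrt{-3}$. Hence the surface $A_f$ is isogenous over $\Qb$ to the square of an elliptic curve. For every other newform of level dividing $378$, the variety $A_f$ is itself an elliptic curve.

Proposition~\ref{prop-forms} therefore applies to the three forms in~\eqref{eta}. The real parts are removed as in Theorem~\ref{th-L}.
\end{proof}

\section{Concluding remarks}
\label{s-final}

For an integer $\alpha>4$, Theorem~\ref{th-L} expresses the $L$-value in Boyd's conjecture through $\Phi$, and we also have $m(\alpha)=\log\alpha-\Phi(\alpha^{-2},\alpha^{-2},0)$. The conjecture thus becomes a linear relation among values of one series, but our method does not supply that relation. It rewrites a given element of $K_2(E)$, and it does not compare two different elements. Such a comparison would follow from the conjecture of Bloch and Beilinson that the integral part of $K_2(E)$ has rank one.

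We do not know whether fewer than three variables would suffice. In our proof, one variable accounts for the curve and two for the points $A$ and $B$, and both points must vary if Lemma~\ref{lem-diff} is to apply. We also do not know whether the sums in Theorem~\ref{th-lattice} can be expressed by hypergeometric series in one variable.

Finally, we have made no attempt to keep the number of terms in~\eqref{main} small, or to control the degrees of the arguments. A short formula for a single curve with no rational isogenies would be of interest.

\end{document}
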